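\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref,cleveref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Kn}{Kn}
\DeclareMathOperator{\sgn}{sgn}
\providecommand{\symdiff}{\oplus}
\providecommand{\compl}{\overline}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Chv\'atal's conjecture: Hoffman's bound within a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ellis, Filmus and Friedgut conjectured that the weighted Hoffman bound for intersecting families in a downset always equals the size of the largest star.

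We prove that it is always less than twice that size. The matrix is explicit: it comes from one sweep of Glauber dynamics, and its analysis is independent of the recent proofs of Chv\'atal's conjecture. The same argument shows that in a downset with no popular element, two uniformly random members can be made disjoint and nearly independent. It also gives an operator form of Kleitman's conjecture, up to a factor of two. Finally, we show that matrices with nonnegative entries cannot achieve a factor smaller than two, and that the fractional independence number achieves no constant factor at all. The exact conjecture remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\cD$ be a downset of subsets of $[n]$ with at least one non-empty member. Its \emph{stars} are the families $\cS_i=\{A\in\cD: i\in A\}$. Throughout, we write
\[
 p_i=\frac{|\cS_i|}{|\cD|},\qquad s=\max_{i\in[n]}|\cS_i|,\qquad p=\frac{s}{|\cD|},
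\]
so that $0<p\le 1/2$. Chv\'atal~\cite{Chvatal74} conjectured that no intersecting subfamily of $\cD$ has more than $s$ members. This was proved recently by Chang, Liu and Liu~\cite{CLL26}, together with Kleitman's weighted strengthening~\cite{Kleitman79}. Keevash~\cite{Keevash26} then proved the still stronger conjecture of Kahn~\cite{FKKK18}, and Ellis, Filmus and Friedgut~\cite{EFF26} gave a very short proof of Chv\'atal's conjecture. All these proofs count the dimensions of spaces which depend on the intersecting family. Is there one matrix, depending only on $\cD$, whose eigenvalues bound all intersecting families at once?

The intersecting families are the independent sets of the \emph{Kneser graph} $\Kn(\cD)$, whose edges are the disjoint pairs in $\cD$. Call a real symmetric $\cD\times\cD$ matrix $\bM$ a \emph{Hoffman matrix} if $\bM\mathbf{1}=\mathbf{1}$ and $\bM(A,B)=0$ whenever $A\cap B\ne\emptyset$. Its entries may be negative. Each Hoffman matrix bounds the size of every intersecting family in $\cD$ by
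\[
 \frac{-\lambda_{\min}(\bM)}{1-\lambda_{\min}(\bM)}\,|\cD|.
\]
The best bound of this form is the Lov\'asz theta number $\vartheta(\cD)$ of the graph obtained from $\Kn(\cD)$ by deleting the looped vertex $\emptyset$; see \cite[Theorems 3 and 9]{Lovasz79} and \cite[Section 5]{EFF26}. Clearly $\vartheta(\cD)\ge s$. Ellis, Filmus and Friedgut~\cite{EFF26} made the following conjecture, which they date to about 2010.

\medskip

\textbf{Conjecture H:} Every downset satisfies $\vartheta(\cD)=s$.

\medskip

The models for this conjecture are the spectral proofs of the Erd\H{o}s--Ko--Rado theorem by Lov\'asz~\cite{Lovasz79} and, for product measures, by Friedgut~\cite{Friedgut08}. Both use a great deal of symmetry. For general downsets, Berge~\cite{Berge76} showed that $\cD$ or $\cD\setminus\{\emptyset\}$ splits into disjoint pairs, which gives $\vartheta(\cD)\le|\cD|/2$. As far as we know, no bound $\vartheta(\cD)\le Cs$ with an absolute constant $C$ was known, nor even that $\vartheta(\cD)/|\cD|\to0$ as $p\to0$. Our main result proves Conjecture~H up to a factor of two.

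\begin{theorem}\label{thm:main}
Let $\cD$ be a downset, and put $\beta=2p(1-p)$ and $\lambda=\beta/(1-\beta)$. Then $\cD$ has a Hoffman matrix whose eigenvalues on the orthogonal complement of $\mathbf{1}$ all lie in $[-\lambda,\lambda]$. Consequently,
\[
 s\le\vartheta(\cD)\le 2s\Bigl(1-\frac{s}{|\cD|}\Bigr).
\]
\end{theorem}

The upper bound is strictly smaller than $|\cD|/2$ whenever $s<|\cD|/2$. Since the theta number bounds the Shannon capacity~\cite{Lovasz79}, the theorem also determines the Shannon capacity of $\Kn(\cD)$ up to a factor of two. Explicitly, consider a collection of $m$-tuples of non-empty members of $\cD$, any two of which have distinct and intersecting entries in some position. The largest such collection has between $s^m$ and $(2s)^m$ members.

The proof also shows that the Kneser graph of any downset with small $p$ carries a weighted expander. Berge's theorem provides two disjoint sets, each uniformly distributed in $\cD$, but each of them determines the other. We can make them nearly independent.

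\begin{theorem}\label{thm:coupling}
Let $\cD$ be a downset. There is a random pair $(A,B)$ of disjoint sets, each uniformly distributed in $\cD$, such that for all $f,g\colon\cD\to\mathbb{R}$,
\[
 |\Cov(f(A),g(B))|\le 4p(1-p)\sqrt{\Var(f)\Var(g)}.
\]
\end{theorem}

This gives supersaturation in an arbitrary downset. If $\mathcal{F}\subseteq\cD$ has density $a$, then $A$ and $B$ both lie in $\mathcal{F}$ with probability at least $a(a-4p)$.

We prove these two theorems in \Cref{sec:sweep}. In \Cref{sec:kleitman} we extend the bound to all decreasing weight functions, in the language of projection packings. In \Cref{sec:limits} we construct downsets on which nonnegative Hoffman matrices lose a factor $2-o(1)$, while the fractional independence number loses an unbounded factor. \Cref{sec:conjectures} describes what is left of the two spectral conjectures of~\cite{EFF26}.

\section{Proof by a single sweep}
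\label{sec:sweep}

We write $\compl{Y}=[n]\setminus Y$ and $\chi_T(Y)=(-1)^{|T\cap Y|}$, and we denote symmetric difference by $\symdiff$. Below, $X$ and $X'$ are uniformly random members of $\cD$, and $Y$ is a uniformly random subset of $[n]$; the three are independent. For functions on $\cD$ we use the notation $\Ex[f]=\Ex[f(X)]$, $\langle f,g\rangle=\Ex[fg]$ and $\|f\|^2=\langle f,f\rangle$.

\paragraph{The sweep:} Say that $i$ is \emph{free} at $A\in\cD$ if $A\cup\{i\}\in\cD$. Given $A\in\cD$ and $Y\subseteq[n]$, put $A_0=A$, and for $i=1,\dots,n$ put
\[
 A_i=
 \begin{cases}
  A_{i-1}\cup\{i\} & \text{if $i\in Y$ and $i$ is free at $A_{i-1}$},\\
  A_{i-1}\setminus\{i\} & \text{otherwise}.
 \end{cases}
\]
Every $A_i$ belongs to $\cD$, since $\cD$ is a downset. Let $\sigma(A,Y)=A_n$. This is one systematic sweep of the usual Glauber dynamics on $\cD$, with $Y$ supplying the coin tosses. Writing $X_0,\dots,X_n$ for the sweep started at $X$, we have:
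\begin{enumerate}[(i)]
\item $\sigma(A,Y)\subseteq Y$ for all $A$ and $Y$.
\item $X_i$ agrees with $X$ outside $[i]$.
\item $X_i$ is uniformly distributed in $\cD$, and is independent of $Y\setminus[i]$.
\end{enumerate}
The first two properties hold because step $i$ is the only step which can change coordinate $i$. For the third, note that the sets at which $i$ is free split into pairs $\{A,A\symdiff\{i\}\}$. Step $i$ chooses a member of the current pair by a fresh fair coin, and fixes every set at which $i$ is not free. It therefore preserves the uniform distribution.

We take the Fourier expansion with respect to the coin tosses. For $f\colon\cD\to\mathbb{R}$ and $T\subseteq[n]$, define $f_T\colon\cD\to\mathbb{R}$ by
\[
 f_T(A)=\Ex_Y\bigl[f(\sigma(A,Y))\,\chi_T(Y)\bigr].
\]
By (iii) and Parseval's identity,
\begin{equation}\label{eq:parseval}
 \Ex[f_\emptyset]=\Ex[f]\qquad\text{and}\qquad\sum_{T\subseteq[n]}\|f_T\|^2=\|f\|^2.
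\end{equation}

The heart of the proof is that when $p$ is small, each $f_T$ with $T\neq\emptyset$ is almost orthogonal to the constants. The statement resembles the revealment inequality of Schramm and Steif~\cite{SS10}, but here the bound does not grow with $|T|$.

\begin{lemma}\label{lem:key}
Let $f\colon\cD\to\mathbb{R}$, let $T\ne\emptyset$, and let $i=\min T$. Then
\[
 \Ex[f_T]^2\le 4p_i(1-p_i)\,\|f_T\|^2.
\]
\end{lemma}

\begin{proof}
Write $\chi_i$ for the restriction of $\chi_{\{i\}}$ to $\cD$. We claim that $\langle f_T,\chi_i\rangle=0$.

Put $Z=X_{i-1}$ and $W=Y\setminus[i-1]$. By (iii), the pair $(Z,W)$ is uniformly distributed in $\cD\times2^{\{i,\dots,n\}}$. The outcome $X_n$ of the sweep is a function of this pair. We have $\chi_i(X)=\chi_i(Z)$ by (ii), and $\chi_T(Y)=\chi_T(W)$ because $i=\min T$. Hence
\[
 \langle f_T,\chi_i\rangle=\Ex\bigl[f(X_n)\,\chi_T(W)\,\chi_i(Z)\bigr].
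\]
Consider the following involution of $\cD\times2^{\{i,\dots,n\}}$:
\begin{itemize}
\item If $i$ is free at $Z$, replace $Z$ by $Z\symdiff\{i\}$. Step $i$ overwrites coordinate $i$, so $X_i$ is unchanged, whereas $\chi_i(Z)$ changes sign.
\item If $i$ is not free at $Z$, replace $W$ by $W\symdiff\{i\}$. Step $i$ ignores its coin, so $X_i$ is unchanged, whereas $\chi_T(W)$ changes sign.
\end{itemize}
In both cases the later coins are untouched, so $X_n$ is unchanged. The involution thus negates the integrand, and the claim follows.

Now let $\delta=\Ex[\chi_i]=1-2p_i$. By the claim and the Cauchy--Schwarz inequality,
\[
 \Ex[f_T]^2=\langle f_T,1-\delta\chi_i\rangle^2\le(1-\delta^2)\,\|f_T\|^2=4p_i(1-p_i)\,\|f_T\|^2.\qedhere
\]
\end{proof}

Since $p_i\le p\le1/2$, we always have $4p_i(1-p_i)\le4p(1-p)=2\beta$.

\paragraph{The matrices:} We run two sweeps with opposite coins, either from independent starting points or from a common one. For $A,B\in\cD$, let
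\begin{align*}
 \bK(A,B)&=|\cD|\cdot\Pr\bigl[\sigma(X,Y)=A\text{ and }\sigma(X',\compl{Y})=B\bigr],\\
 \bL(A,B)&=|\cD|\cdot\Pr\bigl[\sigma(X,Y)=A\text{ and }\sigma(X,\compl{Y})=B\bigr].
\end{align*}
Both matrices are symmetric, since $\compl{Y}$ has the same distribution as $Y$. They vanish on intersecting pairs by (i), and their rows sum to $1$ by (iii). So both are Hoffman matrices. As $\chi_T(\compl{Y})=(-1)^{|T|}\chi_T(Y)$, Parseval's identity gives
\begin{equation}\label{eq:forms}
 \langle f,\bK g\rangle=\sum_T(-1)^{|T|}\,\Ex[f_T]\Ex[g_T],\qquad
 \langle f,\bL g\rangle=\sum_T(-1)^{|T|}\,\langle f_T,g_T\rangle.
\end{equation}

\begin{proof}[Proof of \Cref{thm:main}]
Define the Hoffman matrix
\[
 \bM=(1+\lambda)\bK-\lambda\bL.
\]
Suppose that $\Ex[f]=0$. By \eqref{eq:forms},
\[
 \langle f,\bM f\rangle=\sum_T(-1)^{|T|}\Bigl((1+\lambda)\Ex[f_T]^2-\lambda\|f_T\|^2\Bigr).
\]
We have $0\le\Ex[f_T]^2\le2\beta\|f_T\|^2$ for every $T$. This follows from \Cref{lem:key} when $T\ne\emptyset$, and from \eqref{eq:parseval} when $T=\emptyset$. Since $(1+\lambda)\beta=\lambda$, the term indexed by $T$ has absolute value at most $\lambda\|f_T\|^2$. Summing over $T$ and using \eqref{eq:parseval}, we obtain $|\langle f,\bM f\rangle|\le\lambda\|f\|^2$.

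In particular $\lambda_{\min}(\bM)\ge-\lambda$, and so
\[
 \vartheta(\cD)\le\frac{\lambda}{1+\lambda}|\cD|=\beta|\cD|=2s(1-p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \Cref{thm:coupling}]
Take $A=\sigma(X,Y)$ and $B=\sigma(X',\compl{Y})$. We may assume that $\Ex[f]=\Ex[g]=0$. Then the covariance is $\langle f,\bK g\rangle$. By \eqref{eq:parseval}, \eqref{eq:forms} and \Cref{lem:key},
\[
 |\langle f,\bK g\rangle|\le2\beta\sum_{T\ne\emptyset}\|f_T\|\,\|g_T\|\le2\beta\,\|f\|\,\|g\|.\qedhere
\]
\end{proof}

\section{An operator form of Kleitman's conjecture}
\label{sec:kleitman}

A \emph{projection packing} for $\Kn(\cD)$ is a family $(P_A)_{A\in\cD}$ of orthogonal projections on $\mathbb{C}^d$ such that $P_AP_B=0$ whenever $A\cap B=\emptyset$. In particular, $P_\emptyset=0$. Setting $P_A=0$ for $A\notin\cD$ turns it into a projection packing for $\Kn(2^{[n]})$.

Ellis, Filmus and Friedgut~\cite{EFF26} proved that the \emph{average} eigenvalue of $\sum_{A\in\cD}P_A$ is at most $s$. Conjecture~H asks for the same bound on the \emph{largest} eigenvalue. Indeed, by \cite[Theorem 5]{Lovasz79},
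\begin{equation}\label{eq:theta}
 \vartheta(\cD)=\max\Bigl\|\sum_{A\in\cD}P_A\Bigr\|,
\end{equation}
where the norm is the operator norm and the maximum is over all projection packings. (Lov\'asz uses real projections of rank one. Given a unit vector $v$, we reduce to that case by viewing $\mathbb{C}^d$ as $\mathbb{R}^{2d}$ and replacing each $P_A$ by the projection onto the line through $P_Av$.)

The next theorem bounds this operator for all downsets simultaneously. We write $\preceq$ for the positive semidefinite order.

\begin{theorem}\label{thm:kleitman}
Let $(P_A)_{A\subseteq[n]}$ be a projection packing for $\Kn(2^{[n]})$. There are positive semidefinite operators $C_1,\dots,C_n$, with $\sum_iC_i\preceq I$, such that every downset $\cD\subseteq2^{[n]}$ satisfies
\[
 \sum_{A\in\cD}P_A\preceq\sum_{i=1}^n2(1-p_i)\,|\cS_i|\,C_i.
\]
Consequently, for every decreasing function $w\colon2^{[n]}\to\mathbb{R}_{\ge0}$,
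\[
 \Bigl\|\sum_{A\subseteq[n]}w(A)P_A\Bigr\|\le2\max_{i\in[n]}\sum_{A\ni i}w(A).
\]
\end{theorem}

When $d=1$, this is Kleitman's conjecture with the loss of a factor of two. The function $h$ in the proof is the one used in \cite[Section 4]{EFF26}, and the $C_i$ are operator versions of Kahn's coefficients~\cite{FKKK18}.

\begin{proof}
For $Y\subseteq[n]$, let $Q_Y$ be the orthogonal projection onto the span of the ranges of the $P_A$ with $A\subseteq Y$, and let $h(Y)=Q_Y-Q_{\compl{Y}}$. Since $Q_YQ_{\compl{Y}}=0$, we have $h(Y)^2\preceq I$. Since $h(\compl{Y})=-h(Y)$, the Hermitian operator $\hat h(T)=\Ex_Y[h(Y)\chi_T(Y)]$ vanishes when $|T|$ is even. Define
\[
 C_i=\sum_{\substack{T\ne\emptyset\\ \min T=i}}\hat h(T)^2.
\]
Parseval's identity shows that $\sum_iC_i=\Ex[h(Y)^2]\preceq I$.

Fix $v\in\mathbb{C}^d$, and put $g(A)=P_Av$ and $\phi(Y)=h(Y)v$. We write $u\cdot u'$ for the real part of the inner product on $\mathbb{C}^d$, and $|u|$ for the corresponding length. If $A\subseteq Y$ then $h(Y)g(A)=g(A)$, and so
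\begin{equation}\label{eq:adapted}
 g(A)\cdot\phi(Y)=g(A)\cdot v=|g(A)|^2\qquad(A\subseteq Y).
\end{equation}

Now fix a downset $\cD$, and let $m=\Ex[|g(X)|^2]$. The definition of $g_T$, the identities \eqref{eq:parseval} and \eqref{eq:forms}, and \Cref{lem:key} all extend to vector-valued functions, one real coordinate at a time. The vectors $g(A)$ and $g(B)$ are orthogonal when $A$ and $B$ are disjoint, so $\langle g,\bL g\rangle=0$. By \eqref{eq:parseval} and \eqref{eq:forms}, this means that
\[
 \sum_{|T|\text{ odd}}\|g_T\|^2=\frac m2.
\]
On the other hand, (i), (iii) and \eqref{eq:adapted} give
\[
 m=\Ex\bigl[g(\sigma(X,Y))\cdot\phi(Y)\bigr]=\sum_{|T|\text{ odd}}\Ex[g_T]\cdot\hat\phi(T).
\]
Applying \Cref{lem:key} and then the Cauchy--Schwarz inequality, we get
\[
 m^2\le\frac m2\sum_{i=1}^n4p_i(1-p_i)\sum_{\min T=i}|\hat\phi(T)|^2
 =m\sum_{i=1}^n2p_i(1-p_i)\,(v\cdot C_iv).
\]
Since $m|\cD|=v\cdot\sum_{A\in\cD}P_Av$, this proves the first assertion.

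For the second, write $w$ as a nonnegative combination of indicator functions of downsets. The $C_i$ do not depend on the downset, so
\[
 \sum_Aw(A)P_A\preceq2\sum_{i=1}^n\Bigl(\sum_{A\ni i}w(A)\Bigr)C_i.\qedhere
\]
\end{proof}

\section{Limits of simpler bounds}
\label{sec:limits}

The matrix in \Cref{thm:main} is a difference of two stochastic matrices. We now show that negative entries are needed in order to improve the constant $2$.

We also consider two other bounds discussed in~\cite{EFF26}. The \emph{fractional independence number} is the largest total weight of a nonnegative weighting of $\cD\setminus\{\emptyset\}$ in which every family of pairwise disjoint sets has weight at most $1$. An example in~\cite{EFF26} shows that it can exceed $s$, by a factor of $22.75/22$. The \emph{inertia bound} is the number of nonnegative eigenvalues of a real symmetric $\cD\times\cD$ matrix which vanishes on intersecting pairs.

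\begin{theorem}\label{thm:limits}
For every $0<\varepsilon<1/2$ there is a downset $\cD$ with $s\le\varepsilon|\cD|$ and the following properties.
\begin{enumerate}[(a)]
\item $\vartheta(\cD)\le(1+\varepsilon)s$.
\item Every Hoffman matrix with nonnegative entries gives a bound of at least $(2-\varepsilon)s$.
\item The fractional independence number is at least $(1/2-\varepsilon)|\cD|$.
\item Every invertible real symmetric $\cD\times\cD$ matrix which vanishes on intersecting pairs, and whose condition number is at most $1/\varepsilon$, has at least $(1/2-\varepsilon)|\cD|$ positive eigenvalues.
\end{enumerate}
\end{theorem}

The downset is a union of overlapping cubes, in the spirit of the long-code graphs used in hardness of approximation~\cite{DS05}. Given $\varepsilon$, we choose $k\ge3$ large, and then $N$ much larger than $k$. All asymptotic notation refers to a third parameter $\ell\to\infty$.

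The ground set is the disjoint union of sets $F_J$ of size $\ell$, one for each $k$-subset $J\subseteq[N]$. For $j\in[N]$ define the \emph{block} $B_j=\bigcup_{J\ni j}F_J$, and let
\[
 \cD=\bigcup_{j=1}^N2^{B_j}.
\]
Each point lies in exactly $k$ blocks. Each block has size $b=\binom{N-1}{k-1}\ell$, and two distinct blocks meet in $\gamma b$ points, where $\gamma=(k-1)/(N-1)<1$. Hence only $o(2^b)$ sets lie in more than one block, and
\[
 |\cD|=(N+o(1))\,2^b,\qquad s=(k/2+o(1))\,2^b.
\]
In particular, $s\le\varepsilon|\cD|$.

Call $A\in\cD$ \emph{typical} if it is contained in exactly one block $B_j$, and $\bigl||A\cap F_J|-\ell/2\bigr|\le\ell^{2/3}$ for every $J\ni j$. We then write $j=j(A)$. By Chebyshev's inequality, all but $o(|\cD|)$ members of $\cD$ are typical.

\paragraph{Proof of (a):} Take a projection packing and a unit vector $v$, and define $g$ and $\phi$ as in \Cref{sec:kleitman}. For a block $B_j$, let
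\[
 G(Y)=g(Y\cap B_j)-g(\compl{Y}\cap B_j).
\]
The two terms are orthogonal, and $\phi(\compl{Y})=-\phi(Y)$, so \eqref{eq:adapted} gives $G(Y)\cdot\phi(Y)=|G(Y)|^2$. The Fourier expansion of $G$ is supported on subsets of $B_j$. Therefore, by the Cauchy--Schwarz inequality,
\[
 2^{1-b}\sum_{A\subseteq B_j}|g(A)|^2=\Ex[|G(Y)|^2]\le\sum_{T\subseteq B_j}|\hat\phi(T)|^2.
\]
We have $\hat\phi(\emptyset)=0$ and $\sum_T|\hat\phi(T)|^2\le1$, and every non-empty $T$ lies in at most $k$ blocks. Summing over $j$ and using \eqref{eq:theta}, we obtain $\vartheta(\cD)\le k2^{b-1}=(1+o(1))s$.

\paragraph{Proof of (b):} Let $\bM$ be a Hoffman matrix with nonnegative entries. Then $\bM/|\cD|$ is the distribution of a disjoint pair $(A,A')$ with uniform marginals. For each point $x$, define
\[
 f_x(A)=
 \begin{cases}
  +1 & \text{if $A$ is typical and $x\in A$},\\
  -1 & \text{if $A$ is typical and $x\in B_{j(A)}\setminus A$},\\
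  \phantom{+}0 & \text{otherwise}.
 \end{cases}
\]
Clearly $\sum_x\|f_x\|^2\le b$. Suppose that $A$ and $A'$ are typical and disjoint, and let $R=B_{j(A)}\cap B_{j(A')}$. This set has size at least $\gamma b$, and it is a union of sets $F_J$ with $j(A),j(A')\in J$. Hence
\[
 \sum_xf_x(A)f_x(A')=|R|-2|A\cap R|-2|A'\cap R|=-(1+o(1))|R|\le-(\gamma-o(1))\,b.
\]
Both sets are typical with probability $1-o(1)$, and otherwise the sum is zero. So $\sum_x\langle f_x,\bM f_x\rangle\le-(\gamma-o(1))b$, and therefore $\lambda_{\min}(\bM)\le-\gamma+o(1)$, uniformly in $\bM$. The bound given by $\bM$ is thus at least
\[
 \Bigl(\frac{\gamma}{1+\gamma}-o(1)\Bigr)|\cD|=\Bigl(\frac{2N(k-1)}{k(N+k-2)}-o(1)\Bigr)s.
\]
This exceeds $(2-\varepsilon)s$ when $k$ and $N/k$ are large enough.

\paragraph{Proof of (c):} We claim that, for large $\ell$, the typical sets span no closed walk of odd length $t\le k$ in $\Kn(\cD)$. Suppose that $A_1,\dots,A_t$ is such a walk, and choose a $k$-set $J$ containing $j(A_1),\dots,j(A_t)$. Cyclically consecutive sets are disjoint, so each point of $F_J$ lies in at most $(t-1)/2$ of the sets. This gives
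\[
 t\,(\ell/2-\ell^{2/3})\le(t-1)\,\ell/2,
\]
which is false for large $\ell$.

In particular, no three typical sets are pairwise disjoint. We may therefore give weight $1/2$ to every typical set and weight $0$ to the others.

\paragraph{Proof of (d):} This is a moment argument, as in the work of Kwan and Wigderson~\cite{KW24}. Fix an odd polynomial $q$ such that $|q(x)-\sgn x|\le\varepsilon$ whenever $\varepsilon\le|x|\le1$. It depends only on $\varepsilon$, so we may assume that $k\ge\deg q$. Scale the given matrix $\bM$ so that the absolute values of its eigenvalues lie in $[\varepsilon,1]$.

Let $\bM'$ be obtained from $\bM$ by replacing the rows and columns of the atypical sets by zeros. By the claim in the proof of (c), $\Tr q(\bM')=0$. Both matrices have norm at most $1$, and their difference has rank $o(|\cD|)$. Telescoping $\bM^t-(\bM')^t$ for each $t\le k$ now shows that $\Tr q(\bM)=o(|\cD|)$. So the numbers of positive and negative eigenvalues of $\bM$ differ by at most $(\varepsilon+o(1))|\cD|$. This proves (d), and completes the proof of \Cref{thm:limits}.

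\section{The two spectral conjectures}
\label{sec:conjectures}

We have not proved Conjecture~H, and the loss can be located precisely. If \Cref{lem:key} held with $2p_i$ in place of $4p_i(1-p_i)$, then the proof of \Cref{thm:main} would work with $\beta=p$, and would give $\vartheta(\cD)=s$. The constant $2p_i$ is what one would get if the starting point $X$ determined whether $i$ is free at step $i$, since $f_T$ would then be supported on a set of measure $2p_i$. In general $X$ settles this only when $i\in X$, which accounts for half of the cases.

For our sweep the lemma is best possible. Take $\cD=\{\emptyset,\{1\},\{2\}\}$, let $f$ be the indicator function of $\{2\}$, and let $T=\{2\}$. Then $\Ex[f_T]^2=1/9$ and $\|f_T\|^2=1/8$, while $4p_2(1-p_2)=8/9$.

The loss matters most when $p$ is close to $1/2$. \Cref{thm:main} can be written as
\[
 1-\frac{2\vartheta(\cD)}{|\cD|}\ge(1-2p)^2,
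\]
whereas Conjecture~H predicts $1-2p$. A natural next step is to prove a lower bound of $c(1-2p)$ for an absolute constant $c>0$.

The second conjecture of~\cite{EFF26}, Conjecture~I, states that the inertia bound is tight for every downset. It also remains open. \Cref{thm:limits}(d) shows that matrices of bounded condition number cannot prove it, even up to a constant factor. The downsets of \Cref{sec:limits} seem a good test case for it.

\paragraph{AI disclosure}
This note, including its proofs, was produced by an AI system. No computer calculation is used in it.

\begin{thebibliography}{FKKK18}

\bibitem[Ber76]{Berge76}
C.~Berge.
A theorem related to the Chv\'atal conjecture.
In \emph{Proceedings of the Fifth British Combinatorial Conference}, Congressus Numerantium 15, pages 35--40, 1976.

\bibitem[Chv74]{Chvatal74}
V.~Chv\'atal.
Intersecting families of edges in hypergraphs having the hereditary property.
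In \emph{Hypergraph Seminar}, Lecture Notes in Mathematics 411, pages 61--66. Springer, 1974.

\bibitem[CLL26]{CLL26}
F.~Chang, H.~Liu and M.~Liu.
A proof of Chv\'atal's conjecture via a sharp correlation inequality.
arXiv:2609.19123, 2026.

\bibitem[DS05]{DS05}
I.~Dinur and S.~Safra.
On the hardness of approximating minimum vertex cover.
\emph{Annals of Mathematics}, 162:439--485, 2005.

\bibitem[EFF26]{EFF26}
D.~Ellis, Y.~Filmus and E.~Friedgut.
Chv\'atal's conjecture: a proof from The Book.
arXiv:2609.28404, 2026.

\bibitem[FKKK18]{FKKK18}
E.~Friedgut, J.~Kahn, G.~Kalai and N.~Keller.
Chv\'atal's conjecture and correlation inequalities.
\emph{Journal of Combinatorial Theory, Series A}, 156:22--43, 2018.

\bibitem[Fri08]{Friedgut08}
E.~Friedgut.
On the measure of intersecting families, uniqueness and stability.
\emph{Combinatorica}, 28:503--528, 2008.

\bibitem[Kee26]{Keevash26}
P.~Keevash.
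On Kahn's flow conjecture.
arXiv:2609.23595, 2026.

\bibitem[Kle79]{Kleitman79}
D.~J.~Kleitman.
Extremal hypergraph problems.
In \emph{Surveys in Combinatorics}, London Mathematical Society Lecture Note Series 38, pages 44--65. Cambridge University Press, 1979.

\bibitem[KW24]{KW24}
M.~Kwan and Y.~Wigderson.
The inertia bound is far from tight.
\emph{Bulletin of the London Mathematical Society}, 56:3196--3208, 2024.

\bibitem[Lov79]{Lovasz79}
L.~Lov\'asz.
On the Shannon capacity of a graph.
\emph{IEEE Transactions on Information Theory}, 25:1--7, 1979.

\bibitem[SS10]{SS10}
O.~Schramm and J.~E.~Steif.
Quantitative noise sensitivity and exceptional times for percolation.
\emph{Annals of Mathematics}, 171:619--672, 2010.

\end{thebibliography}

\end{document}
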